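\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\mypar}[1]{{\bf #1.}}

\begin{document}
\title{Discrete Signal Processing on Graphs:\\ Sharp Bounds for Random Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the frame bounds of random sampling for bandlimited signals on directed or undirected graphs. Consider a band of $K$ frequencies on $N$ nodes with coherence $o(\log^{-5/2}N)$, and sample $M$ nodes at random. We show that the normalized frame bounds are $(\sqrt{1-K/N}\pm\sqrt{K/M-K/N})^2+o(1)$ with high probability, where the formula for the upper bound requires $K+M\le N$. Thus $(1+\eps)K$ random samples give perfect and stable recovery, whereas the standard guarantees require order $K\log K$. The coherence exponent $5/2$ cannot be lowered below $1$. For Erd\H{o}s-R\'enyi graphs with $N^{-1/3}\le p\le1/2$, we reduce the sample size in the random sampling theorem of Chen, Varma, Sandryhaila and Kova\v{c}evi\'c to $20K+N^{o(1)}$ with the same frame bounds, and to $(1+\eps)K+N^{o(1)}$ for stable recovery. We also obtain the extreme singular values of random subsets of equiangular tight frames and of random Fourier submatrices.
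\end{abstract}

\section{Introduction}
\label{sec:intro}
Data collected on social, sensor and biological networks are indexed by the nodes of a graph. Signal processing on graphs analyzes such data in an eigenbasis of the Laplacian~\cite{Shuman} or of the adjacency matrix~\cite{SM}. One of its basic questions is how many nodes must be observed to recover a signal that occupies $K$ of the $N$ graph frequencies.

Chen, Varma, Sandryhaila and Kova\v{c}evi\'c answer this question in two steps. They first show that recovery is perfect whenever the sampled rows of the $K$ eigenvectors have rank $K$~\cite[Theorem~1]{CVSK}. They then verify this condition, in a stable form, for random samples of an Erd\H{o}s-R\'enyi graph with edge probability $p=g(N)\log N/N$~\cite[Lemma~1 and Theorem~4]{CVSK}. Namely, if
\begin{equation}
\label{eq:old}
M\ \ge\ K\,\frac{\log^{2.2}g(N)\,\log N}{p}\,\max\Big(C\log K,\ C'\log\frac3\delta\Big),
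\end{equation}
then $M$ random rows, scaled by $\sqrt N$, form a frame with bounds $M/2$ and $3M/2$ with probability $1-\delta$.

Two approaches have since been used to lower the number of samples. The first designs the sampling set. Barrier and interlacing methods find a stable set of $(1+\eps)K$ nodes~\cite{BSS,XieXu,Xu}, but they need the eigenvectors as input. The second keeps the samples random. Puy, Tremblay, Gribonval and Vandergheynst~\cite{Puy} show that $O(K\log K)$ samples from a suitable distribution suffice. The logarithm comes from matrix concentration~\cite{AW,TroppUser}, and it is necessary on some graphs. The sharper inequalities of~\cite{BvH} also require $M/K$ to grow.

Previous works remove the logarithm in related settings. The covariance estimates of~\cite{SV,CT} assume tail bounds for every projection of a random row. Random paving~\cite{BT,TroppPaving} assumes only logarithmically small entries, but it gives an upper bound on a norm without the sharp constant. For incoherent frames, the \emph{distribution} of the sampled eigenvalues is known to follow Wachter's law~\cite{Farrell,MMP,Kunisky}, as conjectured for many structured frames in~\cite{HZG}. This does not imply recovery, since a single zero eigenvalue destroys the rank without changing the limiting distribution. The closest work is Kunisky's~\cite{Kunisky}, which also gives a criterion for convergence of the largest eigenvalue and verifies it for unitarily invariant subspaces. For Wigner matrices and $K$ proportional to $N$, the extreme eigenvalues are accessible through strong asymptotic freeness~\cite{BC}.

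In this paper, we find both extreme eigenvalues for a deterministic graph, assuming only an entrywise bound on the projection onto the band. The ratio $K/N$ may tend to zero.

\mypar{Contributions} We prove the following:
\begin{itemize}
\item A sampling theorem with asymptotically exact frame bounds, by which $(1+\eps)K$ random samples suffice for stable recovery on every incoherent band;
\item An example showing that the coherence assumption is optimal up to the power of the logarithm;
\item A sampling theorem for Erd\H{o}s-R\'enyi graphs in which the number of samples is a sharp constant times $K$, once $K$ exceeds an explicit threshold.
\end{itemize}

\mypar{Outline of the paper} Section~\ref{sec:dsp} fixes notation; Section~\ref{sec:main} states the sampling theorem and gives the example; Section~\ref{sec:proof} proves the theorem; Section~\ref{sec:rel} compares it with designed sampling and extends it to frames and nonuniform sampling; Section~\ref{sec:er} treats Erd\H{o}s-R\'enyi graphs; Section~\ref{sec:concl} lists what remains open.

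\section{Discrete Signal Processing on Graphs}
\label{sec:dsp}
We work in the framework of~\cite{SM,CVSK}; Table~\ref{tab} collects the notation.

\subsection{Graph Shift \& Graph Signal}
A directed or undirected graph on the nodes $1,\dots,N$ is described by its weighted adjacency matrix $A\in\C^{N\times N}$, the \emph{graph shift}. A \emph{graph signal} is a vector $x\in\C^N$.

\subsection{Graph Fourier Transform}
Suppose that $A=V\Lambda V^{-1}$ with $\Lambda$ diagonal and the eigenvalues in any order. The \emph{graph Fourier transform} of $x$ is $V^{-1}x$. Let $V_{(K)}$ consist of the first $K$ columns of $V$. We call its range the \emph{band}, and signals in the band \emph{bandlimited}. We let $B$ be a matrix whose columns are an orthonormal basis of the band, and set $P=BB^*$.

\begin{table}[h]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
{\bf Symbol} & {\bf Description} & {\bf Dimension}\\
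\midrule
$B$ & orthonormal basis of the band & $N\times K$\\
$P$ & orthogonal projection onto the band & $N\times N$\\
$\Psi$ & sampling operator & $M\times N$\\
$\Phi$ & least-squares interpolation operator & $N\times M$\\
$S$ & normalized frame operator of the samples & $K\times K$\\
\bottomrule
\end{tabular}
\caption{Notation.}
\label{tab}
\end{table}

Throughout, $\|\cdot\|$ is the Euclidean or spectral norm, $\preceq$ is the positive semidefinite order, and $\ell=\log N$. The graph, $K$ and $M$ may depend on $N$, and limits are taken as $N\to\infty$.

\section{Sampling on Graphs}
\label{sec:main}

\subsection{Sampling \& Interpolation}
A sampling operator $\Psi$ restricts a signal to $M$ distinct nodes. It is \emph{qualified} when $\Psi V_{(K)}$ has rank $K$. In that case,
\[
\Phi=V_{(K)}(\Psi V_{(K)})^\dagger=B(\Psi B)^\dagger
\]
satisfies $\Phi\Psi x=x$ for every bandlimited $x$, and noise $e$ in the samples causes the error $\Phi e$. Define
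\[
S=\frac NM\,(\Psi B)^*(\Psi B).
\]
Then $\Psi$ is qualified exactly when $\lambda_{\min}(S)>0$, and $\|\Phi\|^2=N/(M\lambda_{\min}(S))$. The frame bounds $M/2$ and $3M/2$ of~\cite{CVSK} say that the spectrum of $S$ lies in $[1/2,3/2]$.

A \emph{random sampling operator} uses a uniformly random set of $M$ nodes. Equivalently, nodes are drawn independently and uniformly until $M$ distinct ones have appeared.

\subsection{Sampling Theory for Incoherent Bands}
Our assumption is that the rows of $B$ have nearly equal lengths and are nearly orthogonal in pairs.

\begin{defn}
The \emph{coherence} of the band is
\[
\mu(P)=\max_{i,j}\Big|\frac NK P_{ij}-\delta_{ij}\Big|.
\]
\end{defn}

\begin{theorem}
\label{thm:main}
Let $\mu(P)=o(\log^{-5/2}N)$, and let $\Psi$ be a random sampling operator with $K\le M$ and $\limsup M/N<1$. Set
\[
L_\pm=\left(\sqrt{1-\frac KN}\ \pm\ \sqrt{\frac KM-\frac KN}\right)^2 .
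\]
For every $\eps>0$ and all large $N$, with probability at least $1-N^{-10}$,
\[
|\lambda_{\min}(S)-L_-|\le\eps
\qquad\text{and, if } K+M\le N,\qquad
|\lambda_{\max}(S)-L_+|\le\eps .
\]
\end{theorem}

When $K+M>N$, some nonzero bandlimited signal is supported on the sampled nodes, so that $\lambda_{\max}(S)=N/M<1+K/M$. Moreover,
\begin{equation}
\label{eq:crude}
(1-\sqrt{K/M})^2\le L_-\le L_+\le(1+\sqrt{K/M})^2 .
\end{equation}
These two observations give the following result.

\begin{corollary}
\label{cor:main}
Under the assumptions of Theorem~\ref{thm:main}, the following hold with probability tending to one.
\begin{itemize}
\item[(a)] If $M\ge(1+\eps)K$ for a fixed $\eps>0$, then $\Psi$ is qualified and $\|\Phi\|^2=(1+o(1))N/(ML_-)$.
\item[(b)] If $M\ge20K$, then the spectrum of $S$ lies in $[1/2,3/2]$.
\end{itemize}
\end{corollary}

The leading constant in (a) is optimal, since no operator with $M<K$ is qualified. When $K=o(N)$, Theorem~\ref{thm:main} shows that the exact threshold in (b) is $M/K=10+4\sqrt6\approx19.8$.

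\subsection{Example}
\label{sec:example}
Consider the Paley graph on a prime number $n\equiv1\pmod 4$ of nodes. The projection onto its $(n+1)/2$ largest frequencies is
\[
(P_0)_{ij}=\frac12\Big(\delta_{ij}+\frac1n+\frac{\chi(i-j)}{\sqrt n}\Big),
\]
where $\chi$ is the quadratic character. Its coherence is $O(n^{-1/2})$, so Theorem~\ref{thm:main} applies.

Now replace each node by a group of $k=\lfloor\frac13\log n\rfloor$ nodes, so that $N=nk$. Let $J$ be the $k\times k$ matrix with all entries $1/k$, and take
\[
A=P=I_n\otimes J+P_0\otimes(I_k-J).
\]
This projection has constant diagonal, $K/N\to1/2$, and $\mu(P)=O(1/\log N)$. Its range contains the indicator of every group.

A random set of $M=\lfloor0.9N\rfloor$ nodes misses a given group with probability $(1+o(1))10^{-k}\ge n^{-0.8}$. These $n$ events are pairwise negatively correlated. By Chebyshev's inequality, some group is missed with probability tending to one, and then $\Psi$ is not qualified. Hence the exponent $5/2$ in Theorem~\ref{thm:main} cannot be replaced by any number below $1$.

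\section{Sampling with A Random Sampling Operator}
\label{sec:proof}
We prove Theorem~\ref{thm:main} by adding the samples one at a time. We first show that every row not yet sampled has very little energy on eigenvectors whose eigenvalues lie near a moving barrier. We then split the next row in two. The part away from the barrier is handled by a resolvent bound. The part near the barrier is so short that a matrix Chernoff estimate loses nothing on it.

Three known techniques enter. Moving barriers are due to Batson, Spielman and Srivastava~\cite{BSS} and were applied to random vectors in~\cite{SV,CT}. The trace exponential is due to Ahlswede and Winter~\cite{AW}. Following a resolvent along characteristics is a method from random matrix theory; see~\cite{vSW}. To combine them for a deterministic frame, we track the fourth powers of the off-diagonal resolvent entries.

\subsection{Sampling Process}
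We work in slightly greater generality. Let $u_1,\dots,u_N\in\C^K$ be unit vectors, $\alpha_1,\dots,\alpha_N>0$, and $\alpha\in[0,1]$. Assume that, for some $\mu=o(\ell^{-5/2})$,
\begin{equation}
\label{eq:H}
\Big\|\sum_i\alpha_iu_iu_i^*-I\Big\|\le\mu,\qquad
|\alpha_i-\alpha|\le\mu,\qquad
|u_i^*u_j|\le\mu\quad(i\ne j).
\end{equation}
Node $i$ is sampled at an exponential time of rate $\alpha_i$, independently of the others. Let $\F=\F_t$ be the set of nodes not sampled by time $t$, which we call \emph{fresh}, and let
\[
X=X_t=\sum_{i\notin\F_t}u_iu_i^* .
\]
By~\eqref{eq:H},
\begin{equation}
\label{eq:R}
\sum_{l\in\F}\alpha_lu_lu_l^*=I-\alpha X+\Delta\preceq2I,
\qquad -\mu(I+X)\preceq\Delta\preceq\mu(I+X).
\end{equation}

Set $a_t=e^{-\alpha t}$, $y_t=\int_0^ta_{t'}\,dt'$ and $b_t=(1-\alpha)y_t$, so that $a_t=1-\alpha y_t$. The \emph{characteristics} are
\[
z_t(s)=\frac{a_t}{s}+\frac{b_t}{1-s},\qquad \gamma_t(s)=\frac{s}{a_t}.
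\]
They satisfy
\begin{equation}
\label{eq:char}
\partial_t\gamma=\alpha\gamma,\qquad \partial_tz=\frac{1-\alpha z}{1-\gamma};
\end{equation}
both sides of the second identity equal $a_t(s-\alpha)/(s(1-s))$.

\begin{defn}
Fix $c_0\in(0,1)$ and $0<T\le1/c_0$. A real number $s$ is \emph{admissible} when, for all $t\in[0,T]$,
\[
c_0\le|s|\le1/c_0,\qquad s\le a_t-c_0,\qquad
-\partial_sz_t(s)=\frac{a_t}{s^2}-\frac{b_t}{(1-s)^2}\ge c_0 .
\]
\end{defn}
Since $a_t$ is nonincreasing and $b_t$ is nondecreasing, it is enough to check these conditions at $t=T$.

In Lemmas~\ref{lem:res} and~\ref{lem:bar}, the constants $C$ and those in $O(\cdot)$ depend only on $c_0$. We let $\rho>0$ be a constant that is sufficiently small in terms of $c_0$, and take $N$ large. Since~\eqref{eq:H} remains true when $\mu$ is increased, we may set
\[
\mu=\rho^4\ell^{-5/2},\qquad q=\rho^{-1/2}\mu,\qquad r=\rho^{-1}\ell^{1/2}\mu,\qquad \eta=\rho/\ell .
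\]
These choices give
\begin{equation}
\label{eq:par}
r^2\le\mu\le q\le r=o(\eta),\qquad
q\sqrt\ell=\sqrt\rho\,r,\qquad
r^2q\sqrt\ell/\eta=\sqrt\rho\,\mu^2 .
\end{equation}

We use Freedman's inequality for martingales with jumps~\cite{Freedman,vdG} in the following form. Suppose that a process receives a predictable increment $J_l$ when node $l$ is sampled, where $|J_l|\le J_*$ and $\sum_{l\in\F}\alpha_l|J_l|^2\le v^2$ at all times. Then, with probability at least $1-N^{-20}$, for all $t\le T$ the sum of the increments differs from $\int_0^t\sum_{l\in\F}\alpha_lJ_l$ by at most
\begin{equation}
\label{eq:free}
C(v\sqrt\ell+J_*\ell).
\end{equation}

\subsection{Resolvent at Fresh Nodes}
\begin{lemma}
\label{lem:res}
Let $s$ be admissible, $z=z_t(s+\ii\eta)$, $\gamma=\gamma_t(s+\ii\eta)$, and $G=(zI-X_t)^{-1}$. With probability at least $1-N^{-17}$, for all $t\le T$ and all $i\in\F_t$,
\begin{equation}
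\label{eq:res}
|u_i^*Gu_i-\gamma|\le r,\qquad \|Gu_i\|\le C .
\end{equation}
\end{lemma}

\begin{proof}
All indices in this proof range over fresh nodes. Put $g_{ij}=u_i^*Gu_j$ and
\[
D=\max_{i,j}|g_{ij}-\gamma\delta_{ij}|,\qquad
Q_i=\sum_{j\ne i}\alpha_j|g_{ij}|^4,\qquad
Q_i'=\sum_{j\ne i}\alpha_j|g_{ji}|^4 .
\]
At $t=0$ we have $G=(s+\ii\eta)I$, so~\eqref{eq:H} gives $D=O(\mu)$ and $Q_i,Q_i'=O(\mu^2)$. Let $\tau$ be the first time at which $D\ge r$, or $\max(Q_i,Q_i')\ge q^2$ for some $i$. We show that $\tau>T$ with the stated probability.

\emph{Bounds before $\tau$.} We have
\[
\im z=\eta\,\partial_sz_t(s)+O(\eta^3)\le-c_0\eta/2,\qquad \im\gamma=\eta/a_t,
\]
so $\|G\|\le C/\eta$. Since $G$ is normal and $r\le\eta$,
\begin{equation}
\label{eq:ward}
\|Gu_i\|^2=\|G^*u_i\|^2=\frac{\im g_{ii}}{|\im z|}\le C .
\end{equation}
Thus~\eqref{eq:res} holds before $\tau$. By~\eqref{eq:R}, also
\begin{equation}
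\label{eq:rows}
\sum_l\alpha_l\big(|g_{il}|^2+|g_{li}|^2\big)\le C .
\end{equation}
Between samples, $\dot G=-\dot zG^2$. When node $l$ is sampled, the Sherman--Morrison formula shows that $G$ changes by $c_lGu_lu_l^*G$, where $c_l=1/(1-g_{ll})$. Since $|1-\gamma|\ge c_0$, we have $c_l=c+O(D)$ with $c=1/(1-\gamma)=O(1)$.

\emph{The drift.} For $x\in\C^K$, define
\[
\mathcal D_i(x)=-\dot z\,u_i^*G^2x+\sum_{l\ne i}\alpha_lc_l\,g_{il}\,u_l^*Gx .
\]
Write $I-\alpha X=(1-\alpha z)I+\alpha G^{-1}$ in~\eqref{eq:R}. By~\eqref{eq:char}, the terms containing $G^2$ cancel, and
\[
\mathcal D_i(x)=c(\alpha-\alpha_ig_{ii})\,u_i^*Gx+c\,u_i^*G\Delta Gx+\sum_{l\ne i}\alpha_l(c_l-c)\,g_{il}\,u_l^*Gx .
\]
In the first term, $c(\alpha-\alpha_ig_{ii})=\alpha+O(\mu+D)$. The identity $XG=zG-I$ gives $\|(I+X)^{1/2}Gx\|\le C(\|Gx\|+\|x\|)$, and likewise for $G^*$. So the second term is $O(\mu(\|Gx\|+\|x\|))$, by~\eqref{eq:R} and~\eqref{eq:ward}. The third term is $O(D\|Gx\|)$, by Cauchy--Schwarz, \eqref{eq:R} and~\eqref{eq:rows}. Therefore
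\begin{equation}
\label{eq:drift}
\mathcal D_i(x)=\alpha\,u_i^*Gx+O\big((\mu+D)(\|Gx\|+\|x\|)\big).
\end{equation}

\emph{The entries.} Fix $i$ and $j$, possibly equal. While both are fresh, sampling a node $l\notin\{i,j\}$ changes $g_{ij}$ by $J_l=c_lg_{il}g_{lj}$. We set $J_l=0$ for $l\in\{i,j\}$, after $\tau$, and after $i$ or $j$ is sampled. Then
\[
|J_l|\le Cr^2,\qquad \sum_l\alpha_l|J_l|^2\le C\sqrt{Q_iQ_j'}\le Cq^2 .
\]
The drift of $g_{ij}$, meaning its time derivative plus $\sum_l\alpha_lJ_l$, equals $\mathcal D_i(u_j)$ when $i=j$. When $i\ne j$, it differs from $\mathcal D_i(u_j)$ by the term $l=j$, which is $O(D)$. By~\eqref{eq:char}, \eqref{eq:ward} and~\eqref{eq:drift}, the drift of $g_{ij}-\gamma\delta_{ij}$ is therefore $O(\mu+D)$.

Applying~\eqref{eq:free} to every pair gives, for $t\le\min(\tau,T)$,
\[
D(t)\le C(\mu+q\sqrt\ell+r^2\ell)+C\int_0^tD .
\]
Gr\"onwall's inequality and~\eqref{eq:par} yield
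\begin{equation}
\label{eq:D}
D(t)\le C\sqrt\rho\,r\le r/2 .
\end{equation}

\emph{The fourth powers.} Fix $i$, and set
\[
w=\sum_{j\ne i}\alpha_j|g_{ij}|^2\,\over{g_{ij}}\;u_j .
\]
Then $u_i^*Gw=Q_i$. By~\eqref{eq:R},
\[
\|w\|^2\le2\sum_{j\ne i}\alpha_j|g_{ij}|^6\le2r^2q^2,\qquad \|Gw\|\le Crq/\eta .
\]
Between samples, $\dot Q_i=-4\re(\dot z\,u_i^*G^2w)$. When $l\ne i$ is sampled, the term $j=l$ leaves $Q_i$, and every other $g_{ij}$ changes by $c_lg_{il}g_{lj}$. We use the scalar inequality
\[
|g+h|^4\le|g|^4+4|g|^2\re(\bar gh)+C(|g|^2|h|^2+|h|^4).
\]
It shows that the jump of $Q_i$ is at most
\[
J_l=4\re(c_lg_{il}\,u_l^*Gw)+J_l',\qquad
J_l'=C|g_{il}|^4+C|g_{il}|^2\sum_{j\ne i,l}\alpha_j|g_{ij}|^2|g_{lj}|^2 .
\]
The term $C|g_{il}|^4$ covers both the terms $|h|^4$ and the summand $j=l$ of $w$. As before, we set $J_l=0$ for $l=i$, after $\tau$, and after $i$ is sampled.

From $2|g_{il}|^2|g_{ij}|^2\le|g_{il}|^4+|g_{ij}|^4$ and~\eqref{eq:rows}, we get $\sum_{l\ne i}\alpha_lJ_l'\le CQ_i$. Hence, by~\eqref{eq:drift},
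\[
\dot Q_i+\sum_{l\ne i}\alpha_lJ_l\le4\re\mathcal D_i(w)+CQ_i\le CQ_i+Cr^2q/\eta .
\]
Furthermore, $J_l'\le C(r^4+r^2q^2)\le Cr^4$, and $|u_l^*Gw|\le\|G^*u_l\|\|w\|\le Crq$. It follows that
\[
|J_l|\le Cr^2q,\qquad
\sum_{l\ne i}\alpha_lJ_l^2\le Cr^2\|Gw\|^2+Cr^4q^2\le C(r^2q/\eta)^2 .
\]
Now~\eqref{eq:free} gives, for $t\le\min(\tau,T)$ and while $i$ is fresh,
\[
Q_i(t)\le C\mu^2+Cr^2q\sqrt\ell/\eta+C\int_0^tQ_i .
\]
Gr\"onwall's inequality and~\eqref{eq:par} yield
\begin{equation}
\label{eq:Q}
Q_i(t)\le C\mu^2=C\rho q^2\le q^2/2 .
\end{equation}
The same argument with $G^*,\bar z,\bar\gamma$ in place of $G,z,\gamma$ bounds $Q_i'$.

We have applied~\eqref{eq:free} at most $N^2+2N$ times. When all these applications succeed, \eqref{eq:D} and~\eqref{eq:Q} rule out $\tau\le T$.
\end{proof}

\subsection{Moving Barrier}
Lemma~\ref{lem:res} alone does not exclude an outlying eigenvalue, since its eigenvector could be nearly orthogonal to every fresh row. We now show that such an eigenvalue cannot cross a barrier that drifts outward relative to the characteristics.

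\begin{lemma}
\label{lem:bar}
Let $\mathcal I$ be a closed interval of admissible numbers, of length at least $c_0$. Let $\sigma\in\{+1,-1\}$ be the sign of its elements and $s_*$ its endpoint nearest to zero. With probability at least $1-N^{-16}$,
\[
\sigma\big(X_T-z_T(s_*)I\big)\preceq\eta I .
\]
\end{lemma}

\begin{proof}
Let $s_t$ move at constant speed from the other endpoint of $\mathcal I$ to $s_T=s_*$. Put $E=E_t=z_t(s_t)$ and $\gamma=\gamma_t(s_t)$; both are real. Since $\sigma\dot s_t\le-c_0^2$ and $\partial_sz\le-c_0$, \eqref{eq:char} gives
\begin{equation}
\label{eq:slack}
\sigma\dot E\ \ge\ \sigma\,\frac{1-\alpha E}{1-\gamma}+c_0^3 .
\end{equation}
Define
\[
Y=\sigma(X-EI),\qquad \theta=20\ell/\eta,\qquad Z=\tr e^{\theta Y}.
\]
Initially, $Y=-I/|s_0|$ and $Z\le K$.

Choose an $\eta$-net of $\mathcal I$ with $O(1/\eta)$ points. Let $\tau$ be the first time at which either~\eqref{eq:res} fails at a point of the net, or $\lambda_{\max}(Y)\ge\eta$. We bound the drift of $Z$ before $\tau$.

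\emph{Splitting a fresh row.} Write $Y=Y'\oplus Y''$, where $Y'$ carries the eigenvalues in $(-\eta,\eta)$ and $Y''$ carries those at most $-\eta$. For a fresh node $l$, split $u=u_l$ accordingly as $u'+u''$.

Take the point of the net nearest to $s_t$, with its $z$ and $G$ from Lemma~\ref{lem:res}. Then $|z-E|\le C\eta$. For each eigenvalue $\lambda$ of $X$, we thus have $|z-\lambda|\le C\eta$ on the first block and $|z-\lambda|\le C|E-\lambda|$ on the second. Hence $\|Gu\|\le C$ implies
\begin{equation}
\label{eq:split}
\|u'\|\le C\eta,\qquad \|(Y'')^{-1}u''\|\le C .
\end{equation}
Put $h=u''^*(-Y'')^{-1}u''$. On the second block, $\sigma(-Y'')^{-1}=(EI-X)^{-1}$. The resolvent identity and~\eqref{eq:split} therefore give $|u''^*Gu''-\sigma h|\le C\eta$. Also $|u'^*Gu'|\le\|u'\|\|Gu\|\le C\eta$. Together with~\eqref{eq:res}, this shows
\[
\sigma h=\gamma+O(\eta),\qquad \kappa:=\frac1{1-\sigma h}=\frac1{1-\gamma}+O(\eta).
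\]
In particular, $h>0$ and $\kappa>0$.

We claim that
\begin{equation}
\label{eq:cs}
\sigma uu^*\preceq\sigma\kappa\,u'u'^*+h^{-1}u''u''^* .
\end{equation}
For $\sigma=1$ and $\sigma=-1$, respectively, this follows from the Cauchy--Schwarz inequalities
\[
|\xi+\zeta|^2\le\frac{|\xi|^2}{1-h}+\frac{|\zeta|^2}{h},\qquad
\frac{|\xi|^2}{1+h}\le|\xi+\zeta|^2+\frac{|\zeta|^2}{h}.
\]
By the definition of $h$, we have $Y''+h^{-1}u''u''^*\preceq0$. So~\eqref{eq:cs} gives
\[
Y+\sigma uu^*\preceq(Y'+\sigma\kappa\,u'u'^*)\oplus0 .
\]

\emph{The potential.} Let $W=e^{\theta Y'}\oplus0$, which does not depend on $l$. By~\eqref{eq:split}, $\theta\|u'\|^2\le C\theta\eta^2\le C\rho$. Consequently,
\[
e^{\theta\sigma\kappa u'u'^*}\preceq I+\theta\Big(\frac{\sigma}{1-\gamma}+C\rho\Big)u'u'^* .
\]
We now use monotonicity of the trace exponential and the Golden--Thompson inequality $\tr e^{H+H'}\le\tr(e^He^{H'})$. They show that sampling $l$ changes $Z$ by at most
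\[
K+\theta\Big(\frac{\sigma}{1-\gamma}+C\rho\Big)u_l^*Wu_l .
\]
On the range of $W$, we have $X=EI+O(\eta)$. Hence~\eqref{eq:R} gives
\[
\sum_{l\in\F}\alpha_l\,u_l^*Wu_l=\big(1-\alpha E+O(\eta)\big)\tr W,\qquad \sum_{l\in\F}\alpha_l\le2K .
\]
Between samples, $\dot Z=-\theta\sigma\dot EZ$, and $0\le Z-\tr W\le Ke^{-\theta\eta}=KN^{-20}$. Using~\eqref{eq:slack}, the total drift of $Z$ is at most
\[
2K^2+\theta(C\rho-c_0^3)\tr W+C\theta KN^{-20}\le3K^2 .
\]
By optional stopping, $\mathbb E Z_{\min(\tau,T)}\le K+3K^2T\le CN^2$.

If $\lambda_{\max}(Y)\ge\eta$ at time $\tau\le T$, then $Z_\tau\ge N^{20}$. By Markov's inequality, this has probability at most $CN^{-18}$. By Lemma~\ref{lem:res}, the other way of stopping has probability at most $CN^{-17}/\eta$.
\end{proof}

\subsection{Frame Bounds}
We now move the barriers up to the edges, and pass from a fixed time to a fixed number of samples.

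\begin{theorem}
\label{thm:process}
Assume~\eqref{eq:H}. Let $y=M/K\ge1$ be bounded, with $\limsup\alpha y<1$, and put $a=1-\alpha y$ and $b=(1-\alpha)y$. Let $X^{(M)}$ be the sum of $u_iu_i^*$ over the first $M$ sampled nodes. For every $\eps>0$ and all large $N$, with probability at least $1-N^{-12}$,
\[
\big|\lambda_{\min}(X^{(M)})-(\sqrt b-\sqrt a)^2\big|\le\eps
\]
and, if $\alpha+\alpha y\le1$,
\[
\big|\lambda_{\max}(X^{(M)})-(\sqrt b+\sqrt a)^2\big|\le\eps .
\]
\end{theorem}

\begin{proof}
By passing to subsequences, we may assume that $\alpha$ and $y$ converge. We first work with their limits, for which $b\ge a>0$. Let $T_0\in(0,\infty)$ satisfy $y_{T_0}=y$, so that $z_{T_0}(s)=a/s+b/(1-s)$. Put
\[
s_-=-\frac{\sqrt a}{\sqrt b-\sqrt a},\qquad s_+=\frac{\sqrt a}{\sqrt b+\sqrt a},
\]
with $s_-=-\infty$ when $a=b$. The derivative $\partial_sz_{T_0}$ is negative on $(s_-,0)$ and on $(0,s_+)$. As $s\to s_\pm$, it tends to zero and $z_{T_0}(s)\to(\sqrt b\pm\sqrt a)^2$. The condition $\alpha+\alpha y\le1$ is equivalent to $s_+\le a$.

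For either edge, we can therefore choose a closed interval $\mathcal I$ of positive length, inside $(s_-,0)$ or $(0,s_+)$, on which
\begin{equation}
\label{eq:near}
\big|z_T(s)-(\sqrt b\pm\sqrt a)^2\big|<\eps/3,\qquad
\sqrt{a_T|\partial_sz_T(s)|}<\eps/3
\end{equation}
at $T=T_0$. By continuity, there are constants $\omega,c_0>0$ with the following property. For the actual value of $\alpha$, all large $N$, and both $T=T_0\pm\omega$, the interval $\mathcal I$ satisfies~\eqref{eq:near} and the hypotheses of Lemma~\ref{lem:bar}.

We next count the samples. Testing~\eqref{eq:H} against $u_1$ gives $1-\mu\le\alpha_1+2K\mu^2$. Since $\alpha$ stays away from $1$, we have $K/\ell\to\infty$. The number of nodes sampled by time $t$ is a sum of independent indicators with mean
\[
\sum_i\alpha_i\int_0^te^{-\alpha_it'}dt'=(1+o(1))Ky_t .
\]
By Chernoff's bound, it is $(1+o(1))Ky_t$ at both times $T_0\pm\omega$, with probability at least $1-N^{-20}$. On this event,
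\begin{equation}
\label{eq:sand}
X_{T_0-\omega}\preceq X^{(M)}\preceq X_{T_0+\omega}.
\end{equation}
A fresh node remains at both times, because $N\ge(1-\mu)K/(\alpha+\mu)$ and $\alpha y_t=1-a_t$ stays away from $1$.

Fix $T=T_0\pm\omega$. By Lemma~\ref{lem:bar}, no eigenvalue of $X_T$ lies beyond $z_T(s_*)$, on the side under consideration, by more than $\eta$. For the converse, apply Lemma~\ref{lem:res} at $s_*$ with a fresh node $i$. The identity in~\eqref{eq:ward} and $r=o(\eta)$ give
\[
\|G\|^2\ge\|Gu_i\|^2=\frac{1+o(1)}{a_T|\partial_sz_T(s_*)|}.
\]
So $X_T$ has an eigenvalue within $\eps/3+o(1)$ of $z_T(s_*)$. By~\eqref{eq:near}, the extreme eigenvalue of $X_T$ is within $2\eps/3+o(1)$ of the edge. This holds at both times, and~\eqref{eq:sand} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write the $i$th row of $B$ as $\sqrt{P_{ii}}\,u_i^*$ with $\|u_i\|=1$, and take $\alpha_i=\alpha=K/N$. Since $\sum_iP_{ii}u_iu_i^*=I$, condition~\eqref{eq:H} holds with $\mu=2\mu(P)$. The first $M$ sampled nodes form a uniformly random set, and
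\[
(1-\mu(P))\frac KMX^{(M)}\preceq S\preceq(1+\mu(P))\frac KMX^{(M)} .
\]
Also, $(K/M)(\sqrt b\pm\sqrt a)^2=L_\pm$. When $M/K$ is bounded, the claim follows from Theorem~\ref{thm:process}, with failure probability at most $N^{-12}$.

By passing to subsequences, it remains to treat $M/K\to\infty$, where $L_\pm\to1$. Fix a large integer $y_0$, and divide the samples into consecutive blocks with sizes between $y_0K$ and $2y_0K$. Each block is a uniformly random set. The bounded case holds for every sequence of such sizes, and hence uniformly over them.

By~\eqref{eq:crude} and a union bound over at most $N$ blocks, the normalized frame operator of every block is within $4/\sqrt{y_0}$ of $I$, with probability at least $1-N^{-11}$. The matrix $S$ is a convex combination of these operators. Taking $y_0$ large proves the claim.
\end{proof}

\section{Relations \& Extensions}
\label{sec:rel}

\subsection{Relation to Experimentally Designed Sampling}
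For every real band and $K\le M<N$, the interlacing bound of Xie and Xu~\cite{XieXu} provides a designed operator with
\[
\sigma_{\min}(\Psi B)\ge\frac{\sqrt{(M+1)(N-K)}-\sqrt{K(N-M-1)}}{N}.
\]
See~\cite{Xu} for refinements when $M$ is close to $K$. For $M\ge(1+\eps)K$, Theorem~\ref{thm:main} gives
\[
\sigma_{\min}(\Psi B)=(1+o(1))\,\frac{\sqrt{M(N-K)}-\sqrt{K(N-M)}}{N}.
\]
On an incoherent band, samples chosen without any knowledge of the graph thus attain this guarantee to first order.

\subsection{Relation to Frames with Erasures}
An equiangular tight frame of $N$ vectors in $\C^K$, $K\ge2$, satisfies $N\le K^2$. Its coherence is
\[
\sqrt{\frac{N-K}{K(N-1)}}\le N^{-1/4}.
\]
Theorem~\ref{thm:main} therefore gives the frame bounds after random erasures for every growing family of such frames. In particular, the extreme eigenvalues converge to the edges of Wachter's law, as the experiments of Haikin, Zamir and Gavish~\cite{HZG} suggest. We do not address the finer rates of convergence studied there.

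\subsection{Relation to Finite Discrete-Time Signals}
On the directed cycle, the graph Fourier transform is the discrete Fourier transform. If the band consists of $K$ random frequencies, Hoeffding's inequality gives $\mu(P)=O(\sqrt{\ell/K})$ with probability tending to one. So Theorem~\ref{thm:main} applies when $K/\log^6N\to\infty$.

For example, let $K=M=\lfloor\delta N\rfloor$ with $0<\delta\le1/2$. The norm of a random $K\times K$ submatrix of the unitary Fourier matrix then converges in probability to $2\sqrt{\delta(1-\delta)}$. This is the limit in Tropp's quartercircle conjecture~\cite{TroppSpikes}.

\subsection{Nonuniform Sampling}
When the weights $P_{ii}$ are unequal, we can sample in proportion to them and reweight, as proposed in~\cite{Puy}.

\begin{corollary}
Suppose that $0<P_{ii}\le\mu$ and $|P_{ij}|\le\mu\sqrt{P_{ii}P_{jj}}$ for $i\ne j$, where $\mu=o(\log^{-5/2}N)$. Draw nodes independently with probabilities $P_{ii}/K$ until $M$ distinct nodes have appeared, where $K\le M=O(K)$. Then the sampled rows of $B$, each scaled to length $\sqrt{K/M}$, have optimal frame bounds $(1\pm\sqrt{K/M})^2+o(1)$ with probability tending to one.
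\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:process} to the normalized rows, with $\alpha_i=P_{ii}$ and $\alpha=0$.
\end{proof}

\section{Application to Erd\H{o}s-R\'enyi Graphs}
\label{sec:er}
Let $A$ be symmetric, with independent Bernoulli$(p)$ entries on and above the diagonal. We allow self-loops because this is the convention of~\cite{EKYY}, whose estimates we use. Take $V$ orthogonal, with the eigenvalues in descending order. Put
\[
d=Np,\qquad \varphi=(\log N)^{\log\log N},\qquad \widehat A=A/\sqrt{d(1-p)} .
\]
Let $m(z)=\int(x-z)^{-1}d\nu(x)$, where $\nu$ is the semicircle law on $[-2,2]$.

Erd\H{o}s, Knowles, Yau and Yin~\cite[Theorems~2.9 and~2.16, and Lemma~4.4 with interlacing]{EKYY} prove that there is a constant $C_0\ge1$ with the following property. If $\varphi^{C_0}\le d\le N/2$, then for large $N$, with probability at least $1-N^{-10}$:
\begin{itemize}
\item[(i)] for all $i,j$ and all $z=E+\ii\eta$ with $|E|\le3$ and $0<\eta\le3$,
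\[
\big|(\widehat A-zI)^{-1}_{ij}-\delta_{ij}m(z)\big|\le\varphi^{C_0}\left(\frac1{\sqrt d}+\sqrt{\frac{\im m(z)}{N\eta}}+\frac1{N\eta}\right);
\]
\item[(ii)] $|V_{ij}|\le\varphi^{C_0}/\sqrt N$ for all $i,j$;
\item[(iii)] the second largest eigenvalue of $\widehat A$ is at most $2+\varphi^{C_0}(d^{-1}+N^{-2/3})$.
\end{itemize}
Set $C_1=9C_0+9$ and
\[
K_0=\big\lceil\varphi^{C_1}(1+Nd^{-3/2})\big\rceil .
\]
A standard contour integration turns these estimates into a coherence bound.

\begin{lemma}
\label{lem:er}
Suppose that (i)--(iii) hold, $K\ge K_0$, and $\limsup K/N<1$. Then $\mu(P)=O(1/\varphi)$.
\end{lemma}

\begin{proof}
For $0<\kappa\le4$, let $\Pi_\kappa$ project onto the eigenvectors of $\widehat A$ with eigenvalues above $2-\kappa$. Let $n(\kappa)=\nu((2-\kappa,2])$, which is comparable to $\kappa^{3/2}$. Suppose that $Nn(\kappa)\ge K_0/2$. Then, for an absolute constant $c>0$,
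\begin{equation}
\label{eq:kappa}
\kappa\ge c\,\varphi^{2C_1/3}(N^{-2/3}+d^{-1}).
\end{equation}

Integrate (i) around the rectangle with vertical sides at $E_1=2-\kappa$ and $E_2=2+\kappa/4$ and horizontal sides at heights $\pm\kappa/4$. Use complex conjugation below the real axis, and omit the two segments where $|\im z|<1/N$. On this contour $|\im m|=O(\sqrt\kappa)$, so the integrated error is
\[
O\big(\varphi^{C_0}(\kappa d^{-1/2}+\kappa^{3/4}N^{-1/2}+\ell/N)\big).
\]
After division by $-2\pi\ii$, the integral of $m$ is $n(\kappa)+O(1/N)$. The integral of the resolvent is $f(\widehat A)$, for a function $f$ with
\[
|f(x)-1_{(E_1,E_2)}(x)|\le C\sum_{k=1}^2\min\Big(1,\frac1{N|x-E_k|}\Big).
\]

By (i), the spectral measure of $\widehat A$ at any node gives mass $O(\varphi^{C_0}\eta)$ to $[E_k-\eta,E_k+\eta]$ for $1/N\le\eta\le1$. We sum over dyadic $\eta$ and use Cauchy--Schwarz for the off-diagonal entries. This shows that replacing $f$ by the indicator changes each entry by $O(\varphi^{C_0}\ell/N)$.

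By (iii) and~\eqref{eq:kappa}, at most one eigenvalue lies in $[E_2,\infty)$. By (ii), it contributes at most $\varphi^{2C_0}/N$ to each entry. Collecting the errors and using~\eqref{eq:kappa},
\begin{equation}
\label{eq:proj}
\left|\frac{(\Pi_\kappa)_{ij}}{n(\kappa)}-\delta_{ij}\right|
\le C\varphi^{3C_0}\big((\kappa d)^{-1/2}+(N\kappa^{3/2})^{-1/2}\big)\le\varphi^{-2}.
\end{equation}

Choose $\kappa_\pm$ with $Nn(\kappa_\pm)=(1\pm1/\varphi)K$. Taking traces in~\eqref{eq:proj} shows that $\Pi_{\kappa_-}\preceq P\preceq\Pi_{\kappa_+}$. The positive semidefinite matrix $P-\Pi_{\kappa_-}$ therefore has diagonal entries $O(K/(N\varphi))$, and so all its entries obey this bound. Adding~\eqref{eq:proj} for $\kappa_-$ proves the lemma.
\end{proof}

\begin{theorem}
\label{thm:er}
Let $\varphi^{C_1}\le Np\le N/2$ and $K'=\max(K,K_0)$. Let $\Psi$ be a random sampling operator, independent of $A$, with $K'\le M$ and $\limsup M/N<1$. For every $\eps>0$ and all large $N$, with probability at least $1-2N^{-10}$,
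\[
\big((1-\sqrt{K'/M})^2-\eps\big)I\ \preceq\ \frac NM(\Psi V_{(K)})^T(\Psi V_{(K)})\ \preceq\ \big((1+\sqrt{K'/M})^2+\eps\big)I .
\]
If $K\ge K_0$, the exact asymptotics of Theorem~\ref{thm:main} also hold on this event.
\end{theorem}

\begin{proof}
Condition on a graph satisfying (i)--(iii). By Lemma~\ref{lem:er}, the band of the first $K'$ frequencies has coherence $O(1/\varphi)=o(\log^{-5/2}N)$. Theorem~\ref{thm:main} applies to every sequence of such graphs, and hence uniformly to all of them. Together with~\eqref{eq:crude} and the observation preceding it, this proves the claim for $K'$. The matrix for $K$ is a principal submatrix of the matrix for $K'$.
\end{proof}

Theorem~\ref{thm:er} replaces~\eqref{eq:old} by $M\ge20\max(K,K_0)$, with the same frame bounds. Perfect and stable recovery already holds when $M\ge(1+\eps)\max(K,K_0)$. For $p\ge N^{-1/3}$, we have $K_0=N^{o(1)}$. For sparser graphs, $K_0$ is of order $\varphi^{C_1}N(Np)^{-3/2}$.

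\section{Conclusions}
\label{sec:concl}
We found the asymptotic frame bounds of random sampling on every band with coherence $o(\log^{-5/2}N)$. On such bands, including the low-pass bands of Erd\H{o}s-R\'enyi graphs with $K\ge K_0$, any fixed oversampling ratio above one gives stable recovery.

Three questions remain. First, the best coherence exponent lies between $1$ and $5/2$, and we have not determined it. Second, our bound for Erd\H{o}s-R\'enyi graphs is sharp only for $K\ge K_0$. Third, we do not treat recovery at the critical rate $M=K$, where $L_-=0$. At that rate, an algebraic criterion for every sampling operator to be qualified is given in~\cite{Emmrich}, and the optimal worst-case noise amplification is unknown even for designed samples~\cite{Sun}.

\end{document}
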